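# The Continuum Hypothesis and Woodin cardinals in an inner model from second order logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inner model $C^2(\omega,\mathtt{aa})$ of Magidor and Väänänen arises from second order logic over countable sets together with the quantifier $\mathtt{aa}$. A proper class of Woodin limits of Woodin cardinals makes its theory immune to forcing, and they asked whether this hypothesis decides CH in the model. We prove that it does: the model satisfies CH, $\Diamond$, and GCH up to and including $\omega_1^V$. Under the same hypothesis we show that the model is the HOD of Woodin's generalized Chang model and has uncountably many Woodin cardinals. The proof of CH is a comparison argument which uses no fine structure.

## 1. Introduction

Each extension $\mathcal L$ of first order logic determines an inner model $C(\mathcal L)$, constructed like Gödel's $L$ but with $\mathcal L$-definability at successor stages [7, 8]. One would like such a model to be both canonical and large. Its theory should be immune to forcing and should settle questions such as CH, and it should contain strong large cardinals.

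The best understood cases each meet half of this wish. Full second order logic gives HOD [13], which can contain very large cardinals but whose theory is easily changed by forcing. Stationary logic gives $C(\mathtt{aa})$. Given a proper class of Woodin cardinals, the theory of $C(\mathtt{aa})$ is forcing absolute and includes CH [8] and even GCH [5], but $C(\mathtt{aa})$ has no inner model with a Woodin cardinal.

Magidor and Väänänen [10] introduced two intermediate models. The model $C^2(\omega)$ comes from second order logic with variables ranging over countable sets, and $C^2(\omega,\mathtt{aa})$ is obtained by adding the quantifier $\mathtt{aa}$ to this logic. Assuming a proper class of Woodin limits of Woodin cardinals, they showed that the theory of $C^2(\omega,\mathtt{aa})$ is forcing absolute and that the uncountable regular cardinals of $V$ are measurable in it. They asked whether this assumption decides CH in the model, and which large cardinals such models contain.

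**Theorem 1.1.** *Assume there is a proper class of Woodin limits of Woodin cardinals.*

1. *$C^2(\omega,\mathtt{aa})$ satisfies CH. In fact it satisfies $\Diamond$, and $2^\kappa=\kappa^+$ for all its infinite cardinals $\kappa\le\omega_1^V$.*
2. *$C^2(\omega,\mathtt{aa})$ is the HOD of Woodin's generalized Chang model.*
3. *$C^2(\omega,\mathtt{aa})$ has uncountably many Woodin cardinals.*

Thus a single natural logic gives a model with a forcing absolute theory, CH, and Woodin cardinals. The theorem does not settle GCH above $\omega_1^V$, nor CH in the smaller model $C^2(\omega)$.

In Section 2 we eliminate the second order quantifiers in favor of infinitary propositional formulas, and in Section 3 we deduce parts 2 and 3. The algebras used there, and their direct limit, follow Woodin's use of the Vopěnka algebra in $L(\mathbb R)$ (see [1]). Ikegami and Trang [6] obtained $\infty$-Borel codes in the Chang model from measures on $\mathcal P_{\omega_1}(\lambda^\omega)$. Our logic has no direct access to those measures, so we give a different argument.

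Section 4 contains the proof of CH. The usual proof for HOD in a model of $\mathrm{AD}^+$ rests on $\Sigma_1$-reflection and assumes $V=L(\mathcal P(\mathbb R))$, so it says nothing about reals defined from the structure above $\Theta$. We instead iterate countable elementary submodels until they compute the logic correctly. Three earlier ideas enter:

- Iterating $\omega_1$ times to make $\mathtt{aa}$ correct comes from [8].
- Absorbing countable sequences by genericity iterations appears in [3], for a mouse with a Woodin limit of Woodin cardinals.
- Running Neeman's genericity iterations inside an inner model of HOD comes from the Goldberg–Sargsyan version [4] of Woodin's proof of the Ultrapower Axiom in HOD, where it is credited to a suggestion of Steel.

The main new step is Lemma 4.4, which absorbs arbitrary countable sets while preserving the second order theory of the sets absorbed earlier.

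## 2. The inner model $C^2(\omega,\mathtt{aa})$

Throughout we assume a proper class of Woodin limits of Woodin cardinals, and we write $\mathcal H=C^2(\omega,\mathtt{aa})$.

The logic $\mathcal L^2_\omega(\mathtt{aa})$ has variables $X$ for countable subsets of the domain, and quantifiers $\exists X$ and $\mathtt{aa}\,X$ ("for club many $X$"), both interpreted in $V$. The model $\mathcal H$ is the union of the Jensen hierarchy $(J'_\alpha)$ relative to a class $\mathrm{Tr}$, which is defined along with it by
$$(\alpha,\varphi(\vec a))\in \mathrm{Tr}\iff \mathbf J_\alpha\models\varphi(\vec a),\qquad\text{where }\mathbf J_\alpha=(J'_\alpha,\in,\mathrm{Tr}{\restriction}\alpha).$$
The levels are closed under pairs, so variables for countable relations add nothing. The model satisfies ZFC and has a canonical well-order $<^*$ in which the levels are initial segments.

Fix a class $S$ of ordinals coding $\mathrm{Tr}$, so that $\mathcal H=L[S]$. When convenient we identify elements of $\mathcal H$ with their positions in $<^*$. For a countable $s\subseteq \mathcal H$ we put $\mathcal H[s]=L[S,s]$. "Almost all" means "club many in $V$".

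Let $\mathcal F_\lambda$ be the club filter on $\mathcal P_{\omega_1}(\lambda^\omega)$. The generalized Chang model is
$$\mathcal C=L(\mathrm{Ord}^\omega)[\langle\mathcal F_\lambda:\lambda\in\mathrm{Ord}\rangle].$$
Unless we say otherwise, definitions over $\mathcal C$ may use this predicate.

**Theorem 2.1** (Woodin [16]; see [2, 6])**.** *$\mathcal C$ satisfies $\mathrm{ZF}+\mathrm{DC}+\mathrm{AD}^+$, and each $\mathcal F_\lambda\cap\mathcal C$ is an ultrafilter in $\mathcal C$. In particular $\omega_1$ is supercompact in $\mathcal C$.*

The model $\mathcal C$ is closed under countable sequences, and the club filter on $\mathcal P_{\omega_1}(\lambda)$ is a projection of $\mathcal F_\lambda$. Hence $\mathrm{Tr}$ is definable over $\mathcal C$. By AD, a countable ordinal has only countably many subsets in any inner model of ZFC contained in $\mathcal C$. Theorem 2.1 and Fodor's lemma give, for $W\in\mathcal H$:

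**(2.1)** Every subset of $\mathcal P_{\omega_1}(W)$ in $\mathcal C$ contains or avoids a club. If $f\in\mathcal C$ and $f(\sigma)\in\sigma$ for almost all $\sigma$, then $f$ is constant on a club.

**Lemma 2.2.** *For limit $\gamma$, the relation $L_\gamma[S,\vec s]\models\psi(\vec\xi)$ between countable sets $\vec s\subseteq\gamma$, formulas $\psi$ and ordinals $\vec\xi<\gamma$ is uniformly $\mathcal L^2_\omega(\mathtt{aa})$-definable over all large enough $\mathbf J_\alpha$. Hence any set of ordinals defined from such relations with the quantifiers of the logic belongs to $\mathcal H$, and can be read off $\mathrm{Tr}$ uniformly.*

*Proof.* Almost every countable $\tau\subseteq\gamma$ is the set of ordinals of an elementary submodel of $(L_\gamma[S,\vec s],\in,S,\vec s)$. Let bars denote images under the collapse of $\tau$. The submodel is isomorphic to $L_{\bar\gamma}[\bar S,\bar s]$, so the relation holds iff $L_{\bar\gamma}[\bar S,\bar s]\models\psi(\bar\xi)$ for almost all $\tau$. For a given $\tau$, this asserts the existence of a countable structure, its satisfaction relation, and an isomorphism between its ordinals and $\tau$. That is expressible in the logic. ∎

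Fix an infinite $A\in\mathcal H$ and let $P=\mathcal P_{\omega_1}(A)$. An *$n$-ary code* is an infinitary propositional formula in $\mathcal H$, built by negations and disjunctions from the atoms "$a\in X_i$", for $a\in A$ and $i<n$. We write $\vec s\models c$ if the tuple $\vec s$ of subsets of $A$ satisfies $c$. This relation is absolute, and by Lemma 2.2 it is definable in the logic.

Choose an inaccessible $\nu$ so large that $K=V_\nu^{\mathcal H}$ contains $A$ and contains a code for each subset of each $P^n$ that has a code at all. We use only codes in $K$, and we fix the following objects of $\mathcal H$.

- $T$ is the set of codes satisfied by all tuples from $P$ of the appropriate length.
- $\mathbb B_n$ is the algebra of $n$-ary codes modulo $T$, each class being represented by its least member. It is complete in $\mathcal H$, its suprema are disjunctions, and it is a complete subalgebra of $\mathbb B_{n+1}$.
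- For an $(n+1)$-ary code $c$, the code $c^\exists$ is the least element of $\mathbb B_n$ above $c$.
- $W=V_{\nu+\omega}^{\mathcal H}$.

Suppose $\pi:\bar W\to W$ is elementary, $\bar W$ is countable and transitive, and these objects have preimages, which we denote by bars. A tuple of subsets of $\bar A$ is *admissible* if it satisfies all codes in $\bar T$ of its arity.

The codes satisfied by an admissible $n$-tuple form a $\bar W$-generic filter on $\bar{\mathbb B}_n$. Conversely, an induction on codes shows that every generic filter comes in this way from the tuple read off its atoms. A generic filter on $\bar{\mathbb B}_n$ containing $c^\exists$ extends to a generic filter on $\bar{\mathbb B}_{n+1}$ containing $c$. Therefore:

**(2.2)** If $\vec s$ is admissible and $\vec s\models c^\exists$, then some admissible $(\vec s,r)$ satisfies $c$.

For countable $\sigma\prec W$, let $\pi_\sigma:W_\sigma\to W$ invert the transitive collapse. Pointwise images of tuples are taken coordinatewise. Let $\vec s\in P^n$, and suppose $\sigma=Y\cap W$, where $Y$ is a countable elementary submodel of a large $V_\eta$ containing $\vec s$ and the objects above. Then:

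**(2.3)** $\vec s\subseteq\sigma$, and for codes $c\in\sigma$ we have $\vec s\models c$ iff $\pi_\sigma^{-1}[\vec s]\models\pi_\sigma^{-1}(c)$. In particular $\pi_\sigma^{-1}[\vec s]$ is admissible.

So for each $\vec s$, (2.3) holds for almost all $\sigma$.

**Lemma 2.3.** *For almost all $\sigma\prec W$, every subset of $\bar K$ in $\mathcal H[\sigma]$ belongs to $W_\sigma$.*

*Proof.* Otherwise, by (2.1), almost every $\sigma$ has a subset of $\sigma\cap K$ in $\mathcal H[\sigma]$ which is not of the form $D\cap\sigma$ with $D\in\sigma$. Let $D_\sigma$ be the first such set in the canonical order of $L[S,\sigma]$, and put
$$D=\{x\in K: x\in D_\sigma\text{ for almost all }\sigma\}.$$
By Lemma 2.2, $D\in\mathcal H$, so $D\in W$. If $D_\sigma\ne D\cap\sigma$ for almost all $\sigma$, then by (2.1) the least point of difference is constant on a club, which contradicts the definition of $D$. So almost all $\sigma$ satisfy $D\in\sigma$ and $D_\sigma=D\cap\sigma$, a contradiction. ∎

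**Lemma 2.4.** *There is a map $c\mapsto c^{\mathtt{aa}}$ in $\mathcal H$, sending $(n+1)$-ary codes into $\mathbb B_n$, with the following properties.*

1. *For $\vec s\in P^n$, we have $\vec s\models c^{\mathtt{aa}}$ iff $(\vec s,r)\models c$ for almost all $r\in P$.*
2. *For almost all $\sigma\prec W$, all $c\in\sigma$, and all $\vec s$ admissible over $W_\sigma$,*
$$(\pi_\sigma[\vec s],\sigma\cap A)\models c\iff \vec s\models\pi_\sigma^{-1}(c^{\mathtt{aa}}).$$

*Proof.* Fix $c$. For $\sigma$ as in Lemma 2.3, the algebra $\bar{\mathbb B}_n$ is complete in $\mathcal H[\sigma]$, and every admissible tuple is generic over $\mathcal H[\sigma]$. Let $\dot s$ name the generic tuple. Compute over $\mathcal H[\sigma]$ the Boolean value of the statement $(\pi_\sigma[\dot s],\sigma\cap A)\models c$, and let $b_\sigma\in\sigma$ be its image under $\pi_\sigma$.

By (2.1), $b_\sigma$ has a constant value $c^{\mathtt{aa}}$ on a club. The forcing theorem gives the equivalence in (2) for this $c$. By (2.3), for each $\vec s\in P^n$ and almost all $\sigma$ we get $(\vec s,\sigma\cap A)\models c$ iff $\vec s\models c^{\mathtt{aa}}$, which proves (1). The map belongs to $\mathcal H$ by (1) and Lemma 2.2. A diagonal intersection over $c$ completes the proof of (2). ∎

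If $c$ does not mention its last variable, then $c^{\mathtt{aa}}$ is equivalent to $c$. In that case (2) says that $\pi_\sigma[\vec s]\models c$ iff $\vec s\models\pi_\sigma^{-1}(c)$.

**Corollary 2.5.** *For $\vec s\in P^n$, we have $\vec s\models c^\exists$ iff $(\vec s,r)\models c$ for some $r\in P$.*

*Proof.* The direction from right to left is clear. Suppose $\vec s\models c^\exists$, and take $\sigma\ni c$ satisfying (2.3) and Lemma 2.4(2). By (2.2), some admissible $(\pi_\sigma^{-1}[\vec s],\bar r)$ satisfies $\pi_\sigma^{-1}(c)$. Then $(\vec s,\pi_\sigma[\bar r])\models c$. ∎

Now let $\mathfrak A\in\mathcal H$ be a structure with domain $A$. To each formula $\varphi(\vec x,\vec X)$ of $\mathcal L^2_\omega(\mathtt{aa})$ and each tuple $\vec a$ from $A$ we assign a code $c_{\varphi,\vec a}$ by recursion. Atomic formulas and connectives are treated in the obvious way, $\exists x$ becomes a disjunction over $A$, and $\exists X$ and $\mathtt{aa}\,X$ become $c\mapsto c^\exists$ and $c\mapsto c^{\mathtt{aa}}$. The assignment lies in $\mathcal H$, and

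**(2.4)** $\mathfrak A\models\varphi(\vec a,\vec s)$ iff $\vec s\models c_{\varphi,\vec a}$.

## 3. $C^2(\omega,\mathtt{aa})$ and the generalized Chang model

Let $\mathbb P$ be the set of nonzero elements of the direct limit of the algebras $\mathbb B_n$. A generic filter on $\mathbb P$ determines a sequence $\dot e=\langle\dot e_i:i<\omega\rangle$ of subsets of $A$. We consider two pairs $(N,t)$:

(i) $N=\mathcal H$ and $t=P$.

(ii) $N=\mathcal H[\sigma]$ and $t=\{\pi_\sigma^{-1}[r]:r\in P\cap Y\}$, where $\sigma=Y\cap W$ is as in (2.3) and Lemma 2.3. Here $\mathbb P$ and $\mathbb B_n$ are to be read with bars.

**Lemma 3.1.** *Every $\vec s\in t^n$ begins an enumeration of $t$ that is $\mathbb P$-generic over $N$. In case (ii) the enumeration exists in $V$, and in case (i) it exists in a generic extension of $V$.*

*Moreover, for each sentence $\Phi$ of the forcing language, $N$ computes an element $b_\Phi\in\mathbb B_n$ such that $\vec s\models b_\Phi$ iff $\Phi$ holds in $N[e]$ for some such enumeration $e$ beginning with $\vec s$.*

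*Proof.* In both cases each tuple from $t$ is $N$-generic for its algebra. By Corollary 2.5, and the elementarity of $Y$ in case (ii), a tuple from $t$ which satisfies the projection of a condition $p$ extends to a tuple from $t$ which satisfies $p$.

If $D\in N$ is dense in $\mathbb P$, the projections of its elements to $\mathbb B_m$ have supremum $1$. So every $m$-tuple from $t$ extends within $t$ to meet $D$. Once $t$ and $\mathcal P(\mathbb P)^N$ are countable, we can therefore build a generic enumeration beginning with $\vec s$, through any $p$ whose projection $\vec s$ satisfies. Let $b_\Phi$ be the supremum of the projections of the conditions forcing $\Phi$. ∎

**Theorem 3.2.** *We have $\mathcal C=L(\mathrm{Ord}^\omega)[S]$ and $\mathcal H=\mathrm{HOD}^{\mathcal C}$. More generally, $\mathcal H[s]=\mathrm{HOD}_s^{\mathcal C}$ for every countable set of ordinals $s$.*

*Proof.* Let $\mathcal D=L(\mathrm{Ord}^\omega)[S]$, with $S$ as a predicate. Then $\mathcal D\subseteq\mathcal C$.

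**Claim 1.** Every relation on $\mathcal P_{\omega_1}(A)$ which is ordinal definable in $\mathcal D$ has a code.

By reflection, the relation is definable from ordinals over some level of the construction of $\mathcal D$. Enlarge $A$ so that this level is computed absolutely from $S$, an ordinal, and $P$. Let $\Phi$ say that the relation, as computed from the range of $\dot e$, holds of $\dot e{\restriction}n$. By case (i) of Lemma 3.1, $b_\Phi$ is a code for the relation. Atoms involving the added elements of $A$ can be replaced by falsehood. This proves Claim 1.

Suppose a set of ordinals $B_s$ is defined in $\mathcal D$ from ordinals and $s$. A code for $\{(s',\{\xi\}):\xi\in B_{s'}\}$ shows that $B_s\in\mathcal H[s]$. Hence $\mathrm{HOD}_s^{\mathcal D}=\mathcal H[s]$.

**Claim 2.** $\mathcal F_\lambda\cap\mathcal D$ is definable over $\mathcal D$, uniformly in $\lambda$.

Let $Z\in\mathcal D$ be a subset of $\mathcal P_{\omega_1}(\lambda^\omega)$. It is ordinal definable in $\mathcal D$ from a countable set of ordinals $s$. An $\omega$-list $E$ of elements of $\lambda^\omega$ is a countable subset of $\omega\times\omega\times\lambda$. By Claim 1, for a suitable $A\supseteq\omega\times\lambda$ there is a code $c$ such that $(s,E)\models c$ iff the set listed by $E$ belongs to $Z$.

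Apply case (ii) of Lemma 3.1 with $s,\lambda\in Y$. Let $\Phi$ say that $(\pi_\sigma[\dot e_0],\dot E)\models c$, where $\dot E$ lists those $\pi_\sigma[\dot e_i]$ which are functions from $\omega$ to $\lambda$. For every enumeration of $t$, the set listed by $\dot E$ is $Y\cap\lambda^\omega$. Hence
$$Y\cap\lambda^\omega\in Z\iff s\models\pi_\sigma(b_\Phi).$$
The code $\pi_\sigma(b_\Phi)$ lies in $\sigma$ and is computed in $\mathcal H[\sigma]$. By (2.1) it has a constant value $b$ on a club. By Lemma 2.2, $b$ can be read off $\mathrm{Tr}$ from $A$, $\lambda$ and $c$. Finally, $Z\in\mathcal F_\lambda$ iff $s\models b$. This proves Claim 2.

It follows that $\mathcal C=\mathcal D$ and that their predicates are definable from each other. ∎

**Theorem 3.3.** *The ordinal $\Theta=\Theta^{\mathcal C}$ is a limit of Woodin cardinals of $\mathcal H$ and has uncountable cofinality in $V$.*

*Proof.* We use two known results. By Ikegami and Trang [6], $\mathrm{AD}^+$ and the supercompactness of $\omega_1$ imply $\mathrm{AD}_{\mathbb R}$. So in $\mathcal C$ every relation on the reals can be uniformized.

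The second result is due to Woodin [9, §5]. Assume $\mathrm{ZF}+\mathrm{DC}+\mathrm{AD}$, and for sets $X,B$ let $\Theta_{X,B}$ be the supremum of the ordinals onto which there is an $\mathrm{OD}_{X,B}$ map from $\mathbb R$. Then $\Theta_{X,B}$ is Woodin in $\mathrm{HOD}_X$.

Apply this in $\mathcal C$, without the predicate. Let $X\in\mathcal H$ be a set of ordinals coding $V^{\mathcal H}_{\Theta+1}$, and let $B$ be a prewellordering of $\mathbb R$ of any given length $\alpha<\Theta$. Since $L[X]\subseteq\mathrm{HOD}_X\subseteq\mathcal H$, the ordinal $\Theta_{X,B}>\alpha$ is Woodin in $\mathcal H$.

If $\Theta_{X,B}=\Theta$, then by Wadge's lemma every set of reals is $\mathrm{OD}_{X,B,x}$ for some real $x$. But then $\{(x,y):y\notin\mathrm{OD}_{X,B,x}\}$ cannot be uniformized. So $\Theta_{X,B}<\Theta$.

Countably many surjections from $\mathbb R$ can be combined into one, and $\mathcal C$ is closed under countable sequences. Hence $\operatorname{cf}^V(\Theta)>\omega$. ∎

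**Corollary 3.4.** $C^2(\omega)\subsetneq C^2(\omega,\mathtt{aa})$.

*Proof.* The Chang model contains $C^2(\omega)$ [10]. If it contained $\mathcal H$, it would equal $\mathcal C$ by Theorem 3.2 and so satisfy $\mathrm{AD}_{\mathbb R}$. As noted in [2, §1.2], Mitchell's theorem [12] rules this out. ∎

## 4. The Continuum Hypothesis

We need two more known results.

**Theorem 4.1** (Woodin [9, §5])**.** *Assume $\mathrm{ZF}+\mathrm{DC}+\mathrm{AD}$, and let $B$ be a set of ordinals. For a Turing cone of reals $x$, the ordinal $\omega_2^{L[B,x]}$ is Woodin in $\mathrm{HOD}_B^{L[B,x]}$.*

**Theorem 4.2** (Neeman [14], Martin–Steel [11]; see [15])**.** *Assume ZFC. Let $\delta<\gamma$, with $\delta$ Woodin and $\gamma$ inaccessible. Let $\rho:\bar M\to V_\gamma$ be elementary, with $\bar M$ countable and transitive and $\rho(\bar\delta)=\delta$. For every $\bar\lambda<\bar\delta$ and every real $x$ there are:*

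- *a countable transitive $M^*$ and an elementary $i:\bar M\to M^*$ with $i{\restriction}V^{\bar M}_{\bar\lambda}=\mathrm{id}$;*
- *an elementary $\rho^*:M^*\to V_\gamma$ with $\rho^*\circ i=\rho$;*
- *an $M^*$-generic $g\subseteq\mathrm{Col}(\omega,i(\bar\delta))$ with $x\in M^*[g]$.*

Here $i$ is the embedding along a realizable branch of Neeman's genericity tree of length $\omega$.

Fix an inaccessible $\theta$ such that $J'_\theta$ contains all subsets of $\omega_1^{\mathcal H}$ in $\mathcal H$. Put $\mathfrak A=\mathbf J_\theta$ and $A=J'_\theta$, and use the notation of Section 2 for this $A$. Choose inaccessibles $\nu<\lambda_1<\lambda_2$ and let $R=V_{\lambda_2}^{\mathcal H}$.

**Lemma 4.3.** *In $\mathcal H$ there are transitive models $\tilde R\subseteq M$ of ZFC, an elementary $j:R\to\tilde R$, and an ordinal $\delta$ with the following properties.*

1. *$j$ fixes $\omega_1^{\mathcal H}$ and all hereditarily countable sets of $\mathcal H$.*
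2. *$W$ and $j{\restriction}W$ belong to $M$. In $M$, the cardinal $\delta$ is Woodin, $W\in V_\delta$, and $j(\lambda_1)>\delta$ is inaccessible.*
3. *In $M$, the poset $\mathrm{Col}(\omega,\delta)$ forces the following for every tuple $\vec s$ of subsets of $A$. The tuple $j[\vec s]$ satisfies all codes in $j(T)$ of its arity. If $\vec s$ satisfies all codes in $T$ of its arity, then for every code $c$,*
$$(j[\vec s],j[A])\models j(c)\iff\vec s\models c^{\mathtt{aa}}.$$

*Proof.* Let $B\in\mathcal H$ be a set of ordinals coding $R$ with its well-order. For countable $\sigma\prec W$ and a Turing degree $d=[x]$, put
$$M_{\sigma,d}=\mathrm{HOD}^{L[B,\sigma,x]}_{B,\sigma},\qquad \delta_{\sigma,d}=\omega_2^{L[B,\sigma,x]}.$$
The model $M_{\sigma,d}$ contains $R$ and $\pi_\sigma$. By Theorem 4.1 applied in $\mathcal C$, for a cone of $d$ the countable ordinal $\delta_{\sigma,d}$ is Woodin in $M_{\sigma,d}$ and exceeds the rank of $W_\sigma$.

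Let $\mu$ be the measure "for almost all $\sigma$, for a cone of $d$". It is a countably complete ultrafilter in $\mathcal C$ and is ordinal definable there. Let $M$ be the transitive collapse of the $\mu$-ultraproduct of the models $V_{\lambda_2}\cap M_{\sigma,d}$, formed with functions that are ordinal definable in $\mathcal C$. Łoś's theorem holds because the factors have uniformly definable well-orders.

Let $\tilde R$ be the part of $M$ represented by functions into $R$, let $j$ be given by the constant functions, and let $\delta=[\delta_{\sigma,d}]$. All these objects are hereditarily ordinal definable in $\mathcal C$, so they belong to $\mathcal H$ by Theorem 3.2. Countable completeness gives (1), since $\omega_1^{\mathcal H}$ is countable in $V$.

Suppose $F(\sigma,d)\in\sigma$ almost everywhere. For almost every $\sigma$ the function $F(\sigma,\cdot)$ is constant on a cone, so by (2.1) $F$ is constant almost everywhere. Hence $[\sigma]=j[W]$, $[W_\sigma]=W$ and $[\pi_\sigma]=j{\restriction}W$. This gives (2).

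By Łoś's theorem, it suffices to verify (3) in almost every $M_{\sigma,d}$, with $\pi_\sigma:W_\sigma\to W$ in the role of $j{\restriction}W$. Each condition of $\mathrm{Col}(\omega,\delta_{\sigma,d})$ lies in an $M_{\sigma,d}$-generic filter in $V$, and satisfaction of codes is absolute. So it is enough that the statement holds for all tuples in $V$. Its first half holds because $\pi_\sigma[\vec s]$ is a tuple from $P$. Its second half is Lemma 2.4(2). ∎

We now work in $\mathcal H$, so "countable" means countable in $\mathcal H$. Let $\Omega>\lambda_2$ be inaccessible in $V$, and let $Q=V_\Omega^{\mathcal H}$. A *state* is a pair $(H,\pi)$ where $H$ is countable and transitive, $\pi:H\to Q$ is elementary, and the range of $\pi$ contains all the objects fixed so far. We write $A^H$, $K^H$, $\mathfrak A^H$, and so on, for their preimages. Admissibility over $H$ refers to $T^H$.

**Lemma 4.4.** *Let $(H,\pi)$ be a state and $\mathcal E$ a countable set of tuples of subsets of $A^H$. There are a state $(H',\p')$ and an elementary $k:H\to H'$, with $\pi'\circ k=\pi$ and $k(\omega_1^H)=\omega_1^H$, such that for every $\vec s\in\mathcal E$:*

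(a) *$k[\vec s]$ is admissible over $H'$.*

(b) *If $\vec s$ is admissible over $H$, then for all codes $c\in K^H$,*
$$(k[\vec s],k[A^H])\models k(c)\iff\vec s\models c^{\mathtt{aa}}.$$
*In particular, $k[\vec s]\models k(c)$ iff $\vec s\models c$, for $c$ of the same arity as $\vec s$.*

*Proof.* Let $W^+=V^{\mathcal H}_{\nu+\omega+1}$ and $M_0=V^M_{j(\lambda_1)}$. Bars denote preimages under $\pi$. Let $p=\pi{\restriction}(\bar W^+\cup\{\bar W^+\})$. Then $p\in R$, and $j(p)=j\circ p$ by Lemma 4.3(1).

**Claim 1.** In $M$ there is an elementary $\rho:\bar M_0\to M_0$ with $\rho(\bar\delta)=\delta$ and $\rho(\bar j(a))=j(p)(a)$ for all $a\in\operatorname{dom}(p)$.

The map $\pi{\restriction}\bar M_0$ has these properties. Now $j(p)\in M$, and $M$ has all the hereditarily countable sets, including an enumeration of $H$. So the tree of attempts to build such a map is in $M$. It is ill-founded, hence has a branch in $M$. This proves Claim 1.

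Apply Theorem 4.2 inside $M$ to $\rho$, to a real coding $\mathcal E$, and to some $\bar\lambda<\bar\delta$ above the rank of $\bar W$. We obtain $i$, $\rho^*$ and $g$ with $\mathcal E\subseteq M^*[g]$. Put
$$W^*=i(\bar j(\bar W^+)),\qquad k_0=i\circ\bar j{\restriction}\bar W^+.$$
Then $k_0:\bar W^+\to W^*$ is elementary and fixes $\omega_1^H$. Since $i$ fixes $\bar W$ and its elements, $i(\bar j{\restriction}\bar W)=k_0{\restriction}\bar W$.

Transfer Lemma 4.3(3) from $M_0$ to $\bar M_0$ by $\pi$, and then to $M^*$ by $i$. Applying it in $M^*[g]$ gives (a) and (b) with $k_0$ in place of $k$, where admissibility in (a) refers to $k_0(T^H)$.

**Claim 2.** There is an elementary $h:W^*\to W^+$ with $h\circ k_0=p{\restriction}\bar W^+$.

The map $\rho^*{\restriction}W^*$ is elementary into $j(W^+)$, and its composition with $k_0$ is $j(p){\restriction}\bar W^+$. By absoluteness, such a map exists in $\tilde R$. The objects $W^*$ and $k_0$ are hereditarily countable, so $j$ fixes them. Claim 2 follows by the elementarity of $j$.

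It remains to extend $k_0$ to $H$. Let $I\subseteq W$ be the pointwise image under $h$ of the transitive set $k_0(\bar W)$, and put
$$Z=\{f(y):y\in I,\ f\in\operatorname{ran}(\pi)\text{ is a function with domain }W\}.$$
Since $I$ is closed under pairs and $Q\models\mathrm{ZFC}$, we have $\operatorname{ran}(\pi)\cup I\subseteq Z\prec Q$.

We check that $Z\cap W=I$. If $f(y)\in W$, we may assume that $f$ maps into $W$, so that $f=\pi(\bar f)$ with $\bar f\in\bar W^+$. Writing $y=h(y^*)$, we get $f(y)=h(k_0(\bar f)(y^*))\in I$.

Let $\pi':H'\to Z$ invert the transitive collapse, and let $k=(\pi')^{-1}\circ\pi$. Then $\pi'$ agrees with $h$ on $k_0(\bar W)$, so $k$ agrees with $k_0$ on $\bar W$. Conditions (a) and (b), and the value $k(\omega_1^H)$, depend only on this restriction. ∎

Let $U$ be a generic extension of $\mathcal H$ by the countably closed collapse of $2^\omega$ to $\omega_1$. Thus $U\models\mathrm{CH}$, and $U$ has no new countable sequences of elements of $\mathcal H$. We write $\mathbf J_\beta^U$ for the levels of $C^2(\omega,\mathtt{aa})$ as constructed in $U$.

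**Theorem 4.5.** *For every state $(H,\pi)$ there are in $U$ an ordinal $\beta$ and an elementary embedding of $\mathfrak A^H$ into $\mathbf J_\beta^U$ which fixes $\omega_1^H$.*

*Proof.* Work in $U$. We construct states $(H_\alpha,\pi_\alpha)$ for $\alpha<\omega_1$, starting with $(H,\pi)$, and commuting embeddings $k_{\alpha\gamma}:H_\alpha\to H_\gamma$ with $\pi_\gamma\circ k_{\alpha\gamma}=\pi_\alpha$. Write $A_\alpha$ and $K_\alpha$ for $A^{H_\alpha}$ and $K^{H_\alpha}$.

We also construct countable sets $\mathcal E_\alpha$ of tuples admissible over $H_\alpha$, each *closed under witnesses*: if $\vec s\in\mathcal E_\alpha$ satisfies $c^\exists$, where $c\in K_\alpha$, then some $(\vec s,r)\in\mathcal E_\alpha$ satisfies $c$. By (2.2), any countable set of admissible tuples extends to such a set. Put $\mathcal E_0=\emptyset$.

At stage $\alpha$, a bookkeeping device supplies a tuple $\vec u_\alpha$ of subsets of $A_\alpha$. Apply Lemma 4.4 to
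$$\mathcal E=\mathcal E_\alpha\cup\{(\vec s,A_\alpha):\vec s\in\mathcal E_\alpha\}\cup\{\vec u_\alpha\}$$
to obtain $H_{\alpha+1}$, $\pi_{\alpha+1}$ and $k_{\alpha,\alpha+1}$. Obtain $\mathcal E_{\alpha+1}$ by closing the images of the tuples in $\mathcal E$ under witnesses.

At a limit $\gamma\le\omega_1$, take the direct limit. The maps $\pi_\alpha$ embed it into $Q$, so it is well-founded, and we identify it with a transitive model $H_\gamma$. If $\gamma<\omega_1$, this gives a state in $\mathcal H$. We obtain $\mathcal E_\gamma$ by closing the images of the earlier tuples under witnesses; these images are admissible by Claim 1 below.

Using CH, we arrange the bookkeeping so that for every tuple $\vec s$ of subsets of any $A_\alpha$, some $k_{\alpha\gamma}[\vec s]$ equals $\vec u_\gamma$.

**Claim 1.** If $\vec s\in\mathcal E_\alpha$ and $\alpha\le\gamma\le\omega_1$, then $k_{\alpha\gamma}[\vec s]$ is admissible over $H_\gamma$, and for all $c\in K_\alpha$ of the same arity,
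$$k_{\alpha\gamma}[\vec s]\models k_{\alpha\gamma}(c)\iff\vec s\models c.$$

We use induction on $\gamma$. Successor steps follow from Lemma 4.4. At a limit $\gamma$ we use a further induction on the rank of $k_{\alpha\gamma}(c)$, for all $\alpha$ at once.

Atoms and negations are immediate. If $c$ is a disjunction satisfied by $\vec s$, apply the induction hypothesis to a satisfied disjunct. Conversely, suppose $k_{\alpha\gamma}[\vec s]$ satisfies a disjunct of $k_{\alpha\gamma}(c)$. That disjunct has the form $k_{\xi\gamma}(d)$, where $\alpha\le\xi<\gamma$ and $d$ is a disjunct of $k_{\alpha\xi}(c)$. By the two induction hypotheses, $k_{\alpha\xi}[\vec s]\models d$, and hence $\vec s\models c$.

Admissibility follows because every code in $T^{H_\gamma}$ comes from an earlier stage. Claim 1 is proved.

Write $\infty$ for the stage $\omega_1$, and let $\mathfrak A_\infty=\mathfrak A^{H_\infty}$. The sets $\sigma_\alpha=k_{\alpha\infty}[A_\alpha]$ form a continuous increasing chain covering $A_\infty$, so they form a club in $\mathcal P_{\omega_1}(A_\infty)$. By the bookkeeping, every tuple $\vec r$ of countable subsets of $A_\infty$ has, for all large $\alpha$, the form $k_{\alpha\infty}[\vec s]$ with $\vec s\in\mathcal E_\alpha$. In particular $\vec r$ is admissible.

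**Claim 2.** In $U$ we have $\mathfrak A_\infty\models\varphi(\vec a,\vec r)$ iff $\vec r\models c_{\varphi,\vec a}$, where the code is computed in $H_\infty$.

We use induction on $\varphi$. The first order steps follow from the definition of the codes. For the second order steps, let $c$ be the code of the matrix. For all large $\alpha$ we can write $c=k_{\alpha\infty}(c_\alpha)$ and $\vec r=k_{\alpha\infty}[\vec s_\alpha]$ with $\vec s_\alpha\in\mathcal E_\alpha$.

*The quantifier $\exists X$.* If $(\vec r,r')\models c$, then $\vec r\models c^\exists$, because $(\vec r,r')$ is admissible and $c\to c^\exists$ belongs to $T^{H_\infty}$. If $\vec r\models c^\exists$, then $\vec s_\alpha\models c_\alpha^\exists$ by Claim 1. So some $(\vec s_\alpha,r)\in\mathcal E_\alpha$ satisfies $c_\alpha$, and by Claim 1 its image satisfies $c$.

*The quantifier $\mathtt{aa}\,X$.* The image of $(\vec s_\alpha,A_\alpha)$ lies in $\mathcal E_{\alpha+1}$. By Claim 1 and Lemma 4.4(b), for all large $\alpha$,
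$$(\vec r,\sigma_\alpha)\models c\iff\vec s_\alpha\models c_\alpha^{\mathtt{aa}}\iff\vec r\models c^{\mathtt{aa}}.$$
So the matrix holds on a club if $\vec r\models c^{\mathtt{aa}}$, and fails on a club otherwise. Claim 2 is proved.

A code of arity $0$ has an absolute truth value. So (2.4), elementarity and Claim 2 show that $\mathfrak A_\infty$ satisfies in $U$ exactly those $\mathcal L^2_\omega(\mathtt{aa})$-sentences which $\mathfrak A$ satisfies in $V$.

Some of these sentences say that the structure is the Jensen hierarchy relative to its predicate. Others say, for each formula $\psi$, that for all $\gamma$ and $\vec a$ the pair $(\gamma,\psi(\vec a))$ belongs to the predicate iff $\psi(\vec a)$ holds relativized to the $\gamma$-th level. Second order quantifiers are relativized here by intersecting the variable with the level, which is correct in any model of ZFC.

An induction on levels now shows that $\mathfrak A_\infty=\mathbf J_\beta^U$, where $\beta$ is its height. The required embedding is $k_{0\infty}{\restriction}A^H$. It fixes $\omega_1^H$ because each step does. ∎

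**Theorem 4.6.** *$\mathcal H$ satisfies CH and $\Diamond$.*

*Proof.* Work in $\mathcal H$. The order $<^*$ is uniformly first order definable over the structures $\mathfrak A$ and $\mathbf J_\beta^U$ in question. Let $y_\xi$ be the $\xi$-th real in $<^*$, and suppose that $y_{\omega_1}$ exists.

Take a state $(H_0,\pi_0)$ and put $\xi=\omega_1^{H_0}$. Then $\pi_0(\xi)=\omega_1$, so the $\xi$-th real of $\mathfrak A^{H_0}$ is $y_{\omega_1}$. Take a second state $(H_1,\pi_1)$ with $\xi<\omega_1^{H_1}$. The $\xi$-th real of $\mathfrak A^{H_1}$ is $y_\xi$.

The two embeddings given by Theorem 4.5 fix $\xi$ and all reals, and their targets are levels of the same hierarchy. So $y_{\omega_1}$ and $y_\xi$ both equal the $\xi$-th real of $C^2(\omega,\mathtt{aa})^U$, a contradiction. Thus the reals have order type $\omega_1$ under $<^*$, and CH holds.

For $\Diamond$, define $(D_\xi,C_\xi)$ recursively as the $<^*$-least pair such that $D_\xi\subseteq\xi$, $C_\xi$ is club in $\xi$, and $D_\xi\cap\eta\neq D_\eta$ for all $\eta\in C_\xi$. If there is no such pair, let both sets be empty. Suppose the same recursion yields a pair $(D,C)$ at $\omega_1$, with $C$ club.

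Choose $H_0$, $\xi$ and $H_1$ as above. The least such pair at $\xi$ is $(D\cap\xi,C\cap\xi)$ in $\mathfrak A^{H_0}$, and it is $(D_\xi,C_\xi)$ in $\mathfrak A^{H_1}$. The embeddings fix $\xi$, its subsets, and $\langle D_\eta:\eta<\xi\rangle$. So the two pairs are equal. But $\xi\in C$, so $D\cap\xi\ne D_\xi$, a contradiction. ∎

**Corollary 4.7.** *For every real $z$, the model $\mathcal H[z]$ satisfies CH. In $\mathcal H$ we have $2^\kappa=\kappa^+$ for all infinite cardinals $\kappa\le\omega_1^V$.*

*Proof.* Add $z$ as a predicate to all the structures $\mathbf J_\alpha$, and replace ordinal definability by ordinal definability from $z$. The preceding proofs are unchanged, since all the embeddings fix $z$. The resulting model is $\mathrm{HOD}^{\mathcal C}_z=\mathcal H[z]$, and it satisfies CH.

If $\kappa<\omega_1^V$, there is in $V$ an $\mathcal H$-generic $g\subseteq\mathrm{Col}(\omega,\kappa)$, and $\mathcal H[g]=\mathcal H[z]$ for some real $z$. Then CH in $\mathcal H[g]$ gives $2^\kappa=\kappa^+$ in $\mathcal H$. Finally, $\omega_1^V$ is measurable in $\mathcal H$ [10], and GCH cannot fail first at a measurable cardinal. ∎

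Theorems 3.2, 3.3 and 4.6 and Corollary 4.7 together prove Theorem 1.1.

## 5. Open questions

1. Does $C^2(\omega,\mathtt{aa})$ satisfy the full GCH under large cardinal assumptions? Our embeddings move $\omega_1^V$, so two iterations need not agree on larger cardinals.
2. Does $C^2(\omega)$ satisfy CH, or contain a Woodin cardinal, under large cardinal assumptions? We use $\mathtt{aa}$ already in Lemma 2.2, to evaluate codes.
3. Does $C^2(\omega,\mathtt{aa})$ have a proper class of Woodin cardinals? Those of Theorem 3.3 lie below $(2^{\aleph_0})^+$ of $V$.
4. Does $C^2(\omega,\mathtt{aa})$ satisfy the Ultrapower Axiom? The answer is positive for HOD under $\mathrm{AD}^++V=L(\mathcal P(\mathbb R))$, by a theorem of Woodin [4].
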